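\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\makeatletter
\def\@seccntformat#1{\csname the#1\endcsname.\quad}
\renewcommand\section{\@startsection{section}{1}{\z@}%
 {-3.5ex \@plus -1ex \@minus -.2ex}{2.3ex \@plus.2ex}%
 {\normalfont\large\bfseries}}
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
 {3.25ex plus 1ex minus .2ex}{-.5em}{\normalfont\normalsize\bfseries}}
\makeatother
\numberwithin{equation}{subsection}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
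\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\ci}{\mathcal I}
\newcommand{\cn}{\mathcal N}
\newcommand{\cs}{\mathcal S}
\newcommand{\ct}{\mathcal T}
\newcommand{\co}{\mathcal O}
\newcommand{\cz}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Dr}{\mathsf D}
\newcommand{\Com}{\mathsf C}
\newcommand{\ju}{\overline{\jmath}}
\newcommand{\tens}{\otimes}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\id}{id}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\inj}{\mathrm{in}}
\newcommand{\modul}{\text{\rm-mod}}

\begin{document}
\title{Quotient $A_\infty$-categories of complexes\\ over an arbitrary ring}
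\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ca$ be an Abelian category, linear over a commutative ring $\kk$.
Let $\cc$ be the differential graded category of complexes in $\ca$, and
$\cb$ its subcategory of acyclic complexes. Over a field, the 0-th
cohomology of the quotient $\Dr(\cc|\cb)$ of Drinfeld and
Lyubashenko--Ovsienko is the derived category of $\ca$. We compute it for
all $\kk$ and all $\ca$: it is the Verdier quotient of the derived
category by the complexes $xM$, where $x\in\kk$ and $x^2M=0$. The derived
category itself is obtained if and only if $\kk$ acts on $\ca$ through a
von Neumann regular ring. For a Grothendieck category the same condition
is necessary and sufficient for K-injective resolutions to form an
$A_\infty$-functor, and this functor can then be chosen differential
graded.
\end{abstract}

In \cite{LO} Lyubashenko and Ovsienko attach a quotient $\Dr(\cc|\cb)$ to
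an $A_\infty$-category $\cc$ with a full subcategory $\cb$. For a
differential graded category it is obtained, as in Drinfeld's work
\cite[Section~3.1]{Dr}, by freely adjoining a contracting homotopy to each
object of $\cb$. Their main application concerns the category $\cc$ of
complexes in a $\kk$-linear Abelian category $\ca$ and its subcategory
$\cb$ of acyclic complexes. Assuming that $\kk$ is a field and that
K-injective resolutions exist, they prove that these resolutions form an
$A_\infty$-functor, and that $H^0\Dr(\cc|\cb)$ is the derived category
$\Dr(\ca)$ \cite[Section~9.2]{LO}.

The quotient makes sense over any commutative ring $\kk$. In this
generality Lyubashenko and Manzyuk \cite{LM} prove that it is universal
for unital $A_\infty$-functors which contract $\cb$. They also obtain a
comparison functor $\Dr(\ca)\to H^0\Dr(\cc|\cb)$, an equivalence when
$\kk$ is a field. Drinfeld identifies the quotient of differential graded
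categories with the Verdier quotient when all complexes $\cc(X,U)$, or all
complexes $\cc(U,X)$, with $U\in\Ob\cb$ are K-flat over $\kk$
\cite[Theorem~3.4]{Dr}. Oh and Tanaka \cite{OT} treat $A_\infty$-categories
with K-projective complexes of morphisms. These hypotheses fail already for
complexes of Abelian groups. The usual remedy is to replace $\cc$ by a
K-flat resolution, which leaves open what $\Dr(\cc|\cb)$ itself is.

We answer this question with no assumption on $\kk$ or $\ca$. The main
result (Theorems \ref{thm-main} and \ref{thm-derived}) is the isomorphism
\[
H^0\Dr(\cc|\cb)\;\cong\;
\Dr(\ca)\big/\bigl\langle xM \bigm| x\in\kk,\ M\in\Ob\cc,\ x^2M=0\bigr\rangle ,
\]
where the brackets denote the thick subcategory generated by the given
objects. For Abelian groups the right hand side is $\Dr(\ca)\tens\QQ$, and
for $\ZZ/4$-modules it is zero. The same formula holds for differential
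graded modules, singularity categories and derived categories of the second
kind.

It follows that the comparison functor is an equivalence exactly when $\ca$
is \emph{regular}, that is, when $x^2M=0$ implies $xM=0$. Sufficiency of
this condition could also be deduced from Drinfeld's theorem by changing
the ground ring; the new points are its necessity and the formula. No other
quotient construction can do better, as long as it receives a unital
$A_\infty$-functor from $\cc$: every such functor which contracts the
acyclic complexes contracts the above complexes $xM$ too.

We also find the exact range of the other half of the theorem of
Lyubashenko and Ovsienko. K-injective resolutions form an
$A_\infty$-functor, related to the identity by an
$A_\infty$-transformation, if and only if $\cc(U,J)$ is contractible for
all acyclic $U$ and K-injective $J$. For a Grothendieck category this is
again equivalent to regularity, and the functor can then be chosen
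differential graded (Theorem~\ref{thm-groth}). The closest earlier results
are those of Schn\"urer \cite[Section~4]{Sch}. He constructs differential
graded functors of injective resolutions for Grothendieck categories over a
field, and shows that there is no such functor for Abelian groups.

\subsection*{Outline of the article.}
In the first section we fix notation and state the results on
$A_\infty$-categories that we use.

In the second section we study regular Abelian categories. Every Abelian
category has a universal regular quotient (Lemma~\ref{lem-serre}), in which
kernels of matrices over $\kk$ are direct summands
(Lemma~\ref{lem-regular}).

In the third section we show that $xM$ is contractible in $\Dr(\cc|\cb)$
when $x^2M=0$ (Proposition~\ref{pro-key}). The reason is that its identity
morphism is cohomologous to a multiple of $x$, while $x$ annihilates its
whole complex of endomorphisms.

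In the fourth section we give a condition, not involving flatness, under
which morphisms of the quotient are computed by fractions
(Proposition~\ref{pro-fractions}).

In the fifth section these facts are combined into the main theorem. Over a
Noetherian ring, and in the presence of enough flat objects, the answer is
an extension of scalars (Corollary~\ref{cor-noeth}).

In the sixth section we turn to derived categories and to examples. We also
show that for a ringed space the derived category is recovered over every
ring, provided that only K-flat complexes are used
(Proposition~\ref{pro-kflat}).

In the seventh section we consider resolution functors. For modules over an
algebra, K-injective and K-projective resolutions turn out to require
different conditions (Theorem~\ref{thm-groth},
Proposition~\ref{pro-kproj}).

\section{Conventions}
The ground ring $\kk$ is an arbitrary commutative ring, and
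$\tens=\tens_\kk$. Additive, differential graded and $A_\infty$-categories
and functors are $\kk$-linear. Categories are small with respect to a
sufficiently large universe. As in \cite{LO}, the composition of $f:X\to Y$
and $g:Y\to Z$ is written $fg$.

For an object $M$ of an Abelian category and $x\in\kk$ we put
$x_M=x\cdot1_M$ and denote by $xM$ the image of $x_M$. A matrix
$\phi:\kk^a\to\kk^b$ defines a morphism $\phi_M:M^a\to M^b$, and for
$N=\Coker\phi$ we have $M\tens N=\Coker\phi_M$.

An object of a unital $A_\infty$-category is called \emph{contractible} if
its unit is a boundary, that is, if it is a zero object of the 0-th
cohomology category.

\subsection{The quotient.}
Let $\cb$ be a full subcategory of a differential graded category $\cc$.
The category $\cd=\Dr(\cc|\cb)$ has the same objects as $\cc$. It is freely
generated over $\cc$ by morphisms $\varepsilon_U:U\to U$, $U\in\Ob\cb$, of
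degree $-1$ with $\varepsilon_Ud=1_U$ \cite[Section~2.6]{LO}. We denote the
embedding by $\ju:\cc\to\cd$.

The words $f_1\varepsilon_{U_1}f_2\cdots\varepsilon_{U_{m-1}}f_m$ with
$m\le n$ span a subcomplex $\Phi_n(X,Y)$ of $\cd(X,Y)$. This filtration is
exhaustive and splits as a filtration of graded modules. We have
$\Phi_1=\cc$, and for $n\ge2$
\begin{multline}\label{eq-gr}
(\Phi_n/\Phi_{n-1})(X,Y)\\
=\bigoplus_{U_1,\dots,U_{n-1}\in\Ob\cb}
\cc(X,U_1)\tens\kk[1]\tens\cdots\tens\kk[1]\tens\cc(U_{n-1},Y)
\end{multline}
as complexes, compatibly with composition by morphisms of $\cc$.

\subsection{Cones.}\label{sec-cones}
Assume that $\cc$ has a zero object, shifts and cones, so that $H^0\cc$ is
triangulated. We identify full subcategories with their classes of objects,
and write $\langle\cb\rangle$ for the thick subcategory of $H^0\cc$
generated by $\cb$.

For each object $W$ the differential graded functor $\cd(W,-)$ on $\cc$
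preserves shifts and cones, so $H^0\cd(W,-)$ is homological on $H^0\cc$.
Since $\Ob\cd=\Ob\cc$, the Yoneda lemma gives two facts. The objects which
are contractible in $\cd$ form a thick subcategory of $H^0\cc$, containing
$\cb$. A morphism whose cone is contractible in $\cd$ is invertible in
$H^0\cd$. Hence, for any thick subcategory $\cn$ whose objects are
contractible in $\cd$, the embedding $\ju$ induces a functor
$H^0\cc/\cn\to H^0\cd$.

\subsection{Abelian differential graded categories.}\label{sec-abelian}
We call $\cc$ \emph{Abelian} if it has a zero object, shifts and cones, and
the category $Z^0\cc$ of closed morphisms of degree 0 is Abelian; see
Positselski \cite{Pos} for a systematic study. Examples are complexes in an
Abelian category, with or without boundedness conditions, differential
graded modules and curved modules. In such a category
$\cc^n(W,Y)\cong Z^0\cc((\Cone1_W)[-n-1],Y)$ naturally in $Y$. Therefore
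$\cc(W,-)$ takes kernels in $Z^0\cc$ to kernels of chain maps.

Let $0\to X\xrightarrow{f}Y\xrightarrow{g}Z\to0$ be exact in $Z^0\cc$. The
cones come with structure morphisms $\pr:\Cone f\to Y$ and
$\inj:Y\to(\Cone g)[-1]$ of degree 0, which need not be closed. Since
$fg=0$, the morphisms
\begin{equation}\label{eq-pj}
p=\pr\cdot g:\Cone f\to Z,\qquad j=f\cdot\inj:X\to(\Cone g)[-1]
\end{equation}
are closed. The object $\Cone p\cong(\Cone j)[1]$ is the
\emph{totalization} of the sequence. If a thick subcategory $\cn$ contains
it, then $p$ is invertible in $H^0\cc/\cn$, and $X\to Y\to Z$ extends to a
distinguished triangle there.

\subsection{$A_\infty$-functors.}\label{sec-ainf}
We use the notions of unital $A_\infty$-functor, natural
$A_\infty$-transformation and $A_\infty$-equivalence from \cite{Ly,LO}. We
need three results, in which $\cc$ is a differential graded category.
\begin{enumerate}
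\item[(A1)] Let $g:\Ob\cc\to\Ob\cc$ be a map, and let $r_X:X\to Xg$ be
closed morphisms of degree 0. Assume that $\Hom_\kk(N,\cc(r_X,Yg))$ is a
quasi-isomorphism for all objects $X$, $Y$ and all complexes $N$. Then $g$
extends to a unital $A_\infty$-functor, and $(r_X)$ extends to a natural
$A_\infty$-transformation $\id\to g$ \cite[Propositions 8.2, 8.7]{LO}.

\item[(A2)] Let $F:\cc\to\ce$ be a unital $A_\infty$-functor to a unital
$A_\infty$-category, which takes the objects of $\cb$ to contractible
objects. Then $F=\ju\,G$ for some $A_\infty$-functor
$G:\Dr(\cc|\cb)\to\ce$. Indeed, let $\ce'\subset\ce$ consist of the
contractible objects. Then $F\ju=\ju\,\Dr(F)$, and
$\ju:\ce\to\Dr(\ce|\ce')$ has a retraction
\cite[Corollary~3.2, Propositions 6.7, 7.4]{LO}.

\item[(A3)] A differential graded functor which is a homotopy equivalence
on all complexes of morphisms and is essentially surjective on $H^0$ is an
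$A_\infty$-equivalence \cite[Theorem~8.8]{Ly}.
\end{enumerate}

\section{Regular categories}
\begin{definition}
A $\kk$-linear category is \emph{regular} if for every $x\in\kk$ and every
object $M$ there is an endomorphism $y$ of $M$ such that $x_M=x_M^2\,y$.
\end{definition}

Recall that the centre of an additive category is the commutative ring of
endomorphisms of its identity functor. A commutative ring is von Neumann
regular if and only if all its local rings are fields, or, equivalently,
all modules over it are flat. The ring $\kk'$ below is built from pointwise
inverses, as is Olivier's universal absolutely flat ring \cite{Ol}.

\begin{lemma}\label{lem-regular}
For an Abelian category $\cz$ the following conditions are equivalent:
\begin{enumerate}
\item[(R1)] $\cz$ is regular;
\item[(R2)] $x^2M=0$ implies $xM=0$, for all $x\in\kk$ and $M\in\Ob\cz$;
\item[(R3)] the image of $\kk$ in the centre of $\cz$ lies in a von Neumann
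regular subring $\kk'$ of the centre.
\end{enumerate}
If they hold, then for every matrix $\phi:\kk^a\to\kk^b$ the objects
$\Ker\phi_M$ and $\Coker\phi_M$ are direct summands of $M^a$ and $M^b$,
naturally in $M$.
\end{lemma}

\begin{proof}
The implications (R3)$\implies$(R1)$\implies$(R2) are immediate.

(R2)$\implies$(R3): The action of $x$ on $xM$ has kernel $x(\Ker x_M^2)$
and cokernel $x(M/x^2M)$. Both vanish by (R2). Thus $x$ is invertible on
$xM$, and $M=\Ker x_M\oplus xM$ naturally in $M$. Let $x'$ be the element
of the centre which is $0$ on the first summand and $x^{-1}$ on the second.
Then $x^2x'=x$ and $x(x')^2=x'$. Let $\kk'$ be the subring generated by the
image of $\kk$ and all $x'$.

In a local ring $\kk'_\fq$ the idempotent $xx'$ is 0 or 1. So either
$x=x'=0$ there, or $x$ is invertible with inverse $x'$. Hence
$\kk\to\kk'_\fq$ factors through the residue field of the preimage of
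$\fq$, and the image of this field contains the image of $\kk'$. It follows
that $\kk'_\fq$ is a field. This proves (R3).

Over $\kk'$ the cokernel of $\phi$ is finitely presented and flat, hence
projective. So the image of $\phi$ is a projective direct summand, and
there is a matrix $\psi$ over $\kk'$ with $\phi\psi\phi=\phi$. The
idempotent $\phi_M\psi_M$ has the same kernel as $\phi_M$, and the
idempotent $\psi_M\phi_M$ has the same image as $\phi_M$.
\end{proof}

\begin{definition}
An object of an Abelian category $\cz$ is \emph{elementary} if it is
isomorphic to $xM$ for some $x\in\kk$ and $M\in\Ob\cz$ with $x^2M=0$. We
denote by $\cs(\cz)$ the class of objects which have a finite filtration
with elementary factors.
\end{definition}

\begin{lemma}\label{lem-serre}
Subobjects and quotients of elementary objects are elementary. The class
$\cs(\cz)$ is a Serre subcategory, and $\cz/\cs(\cz)$ is regular. Every
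exact functor from $\cz$ to a regular Abelian category factors through it.
\end{lemma}

\begin{proof}
Let $x^2M=0$ and $L\subset xM$. Then $L=xM'$, where $M'$ is the preimage of
$L$ under $M\to xM$, and $xM/L=x(M/L)$. This proves the first claim, and
shows that $\cs(\cz)$ is a Serre subcategory. For any $M$ the object
$xM/x^2M=x(M/x^2M)$ is elementary. Hence $xM=x^2M$ in $\cz/\cs(\cz)$, and
(R2) holds there. An exact functor takes elementary objects to elementary
objects, which gives the last claim.
\end{proof}

\section{Contractibility}
A unit which is annihilated by $x$ as a cochain restricts the
$A_\infty$-functors out of a category; compare the example of the ring
$\ZZ/2$ in \cite[Section~1]{OT}. In our situation it forces objects to
vanish.

\begin{proposition}\label{pro-key}
Let $\cc$ be an Abelian differential graded category, and let $\cb$ be a
full subcategory such that $\langle\cb\rangle$ contains all totalizations
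of short exact sequences. Then every elementary object of $Z^0\cc$ is
contractible in $\cd=\Dr(\cc|\cb)$.
\end{proposition}

\begin{proof}
Let $x^2M=0$ and $I=xM$, so that $x_I=0$. There are exact sequences
\[
0\to K\to M\xrightarrow{\pi}I\to0,\qquad
0\to I\xrightarrow{\iota}M\to Q\to0
\]
with $\pi\iota=x_M$. Put $P=\Cone(K\to M)$ and $J=\Cone(M\to Q)[-1]$. As in
\eqref{eq-pj}, the first sequence gives $p=\pr\cdot\pi:P\to I$ and the
second gives $j=\iota\cdot\inj:I\to J$. Their composition is
\[
pj=\pr\cdot x_M\cdot\inj=xh,\qquad\text{where }\ h=\pr\cdot\inj\in\cc^0(P,J).
\]

The cones of $p$ and $j$ lie in $\langle\cb\rangle$, so $p$ and $j$ are
invertible in $H^0\cd$. Choose cycles $u\in\cd^0(I,P)$ and $v\in\cd^0(J,I)$
representing their inverses. The cycle $upjv$ is cohomologous to $1_I$. On
the other hand, composition in $\cd$ is $\kk$-bilinear, so
\[
upjv=u(xh)v=x_I\,uhv=0 .
\]
Hence $1_I$ is a boundary in $\cd$.
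\end{proof}

The morphism $h$ is in general not closed, so this computation cannot be
carried out in a triangulated category.

\section{Fractions}
The next proof follows the plan of Drinfeld's proof of
\cite[Theorem~3.4]{Dr}: one passes to the limit over denominators in the
filtration $\Phi_n$. His flatness assumption is replaced by condition (F3).

\begin{proposition}\label{pro-fractions}
Let $\cc$ be an Abelian differential graded category, and let $\cn$ be a
thick subcategory of $H^0\cc$. Call a morphism of $H^0\cc$ a
\emph{denominator} if its cone lies in $\cn$. Let $\cf\subset\cc$ be a full
subcategory containing $0$ and closed under shifts and cones, and let
$\cb\subset\cf\cap\cn$ be a full subcategory. Assume that
\begin{enumerate}
\item[(F1)] every object of $\cc$ is the target of a denominator with
source in $\cf$;
\item[(F2)] the objects of $\cf\cap\cn$ are contractible in
$\cd=\Dr(\cf|\cb)$;
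\item[(F3)] $\Ker\phi_U\in\cn$ for all $U\in\Ob\cb$ and all matrices $\phi$
over $\kk$.
\end{enumerate}
Then the functor $H^0\cf/(\cf\cap\cn)\to H^0\cc/\cn$ is an equivalence, and
the functor $H^0\cf/(\cf\cap\cn)\to H^0\cd$ is an isomorphism.
\end{proposition}

\begin{proof}
Fix $X\in\Ob\cf$. The denominators $X'\to X$ form a cofiltered category
\cite{Ve}. By (F1) its full subcategory $\Lambda$ of denominators with
$X'\in\Ob\cf$ is cofiltered and cofinal. For a contravariant differential
graded functor $G$ from $\cf$ to complexes of $\kk$-modules put
\[
L^nG=\varinjlim_{(X'\to X)\in\Lambda}H^nG(X').
\]
By the calculus of fractions,
\begin{equation}\label{eq-L}
L^n\cc(-,V)=(H^0\cc/\cn)(X,V[n])\qquad\text{for all }V\in\Ob\cc.
\end{equation}
For $V\in\Ob\cf$ the same limit computes morphisms in
$H^0\cf/(\cf\cap\cn)$. Together with (F1) this proves the first assertion.

Call $G$ \emph{negligible} if $L^nG=0$ for all $n$. The functors $L^n$
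commute with direct sums and filtered colimits, and take short exact
sequences of functors to long exact sequences. So negligible functors are
closed under shifts, direct sums and filtered colimits, and have the
two-out-of-three property in short exact sequences.

We claim that $\cc(-,U)\tens N$ is negligible for every $U\in\Ob\cb$ and
every complex of $\kk$-modules $N$. First let $N$ be the cokernel of a
matrix $\phi:\kk^a\to\kk^b$. By Section~\ref{sec-abelian} the sequence
\[
0\to\cc(-,\Ker\phi_U)\to\cc(-,U^a)\to\cc(-,U^b)\to\cc(-,U)\tens N\to0
\]
is exact. Its first three terms are negligible by (F3) and \eqref{eq-L},
hence so is the fourth. Every module is a filtered colimit of finitely
presented ones, so the claim holds for modules. It follows for bounded
complexes by induction on the length, because the stupid filtration is
split in each degree. Finally, any complex is the union of its bounded
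subcomplexes $N^{-m}\to\dots\to N^{m-1}\to Z^mN$. The claim is proved.

Let $Y\in\Ob\cf$. By \eqref{eq-gr} and the claim,
$(\Phi_n/\Phi_{n-1})(-,Y)$ is negligible for $n\ge2$. Hence
$\cd(-,Y)/\cf(-,Y)$ is negligible, and $L^0\cf(-,Y)\to L^0\cd(-,Y)$ is
bijective. By (F2) all denominators in $\Lambda$ are invertible in
$H^0\cd$, so $L^0\cd(-,Y)=H^0\cd(X,Y)$. The resulting bijection sends a
fraction $X\xleftarrow{u}X'\xrightarrow{f}Y$ to $u^{-1}f$. This is the map
given by the functor $H^0\cf/(\cf\cap\cn)\to H^0\cd$, which is the identity
on objects.
\end{proof}

\section{The quotient of an Abelian differential graded category}
\begin{theorem}\label{thm-main}
Let $\cc$ be an Abelian differential graded category over a commutative
ring $\kk$. Let $\cb$ be a full subcategory such that $\langle\cb\rangle$
contains all totalizations of short exact sequences. Put
\[
\cn=\bigl\langle\cb,\ xM\bigm| x\in\kk,\ M\in\Ob\cc,\ x^2M=0\bigr\rangle .
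\]
Then $\ju$ induces an isomorphism of categories
\[
H^0\cc/\cn\xrightarrow{\ \sim\ }H^0\Dr(\cc|\cb),
\]
and these categories are regular. Moreover, $\cn$ is the smallest thick
subcategory which contains $\cb$ and is closed under the operations
$U\mapsto\Ker x_U$, $x\in\kk$.
\end{theorem}

\begin{proof}
Write $\cz=Z^0\cc$ and $\cs=\cs(\cz)$. Short exact sequences of $\cz$ give
distinguished triangles in $H^0\cc/\cn$. Hence $\cs\subset\cn$, and an
epimorphism with kernel in $\cs$, or a monomorphism with cokernel in $\cs$,
is invertible in $H^0\cc/\cn$. So is, therefore, every morphism whose
kernel and cokernel lie in $\cs$. The Serre quotient $\cz/\cs$ is the
localization of $\cz$ at such morphisms \cite[Chapter~I]{GZ}. We obtain a
factorization
\begin{equation}\label{eq-factor}
\cz\to\cz/\cs\to H^0\cc/\cn
\end{equation}
of the natural functor, in which both functors are the identity on objects.
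The category $\cz/\cs$ is regular by Lemma~\ref{lem-serre}. The second
functor preserves the equations $x_M=x_M^2\,y$, so $H^0\cc/\cn$ is regular
as well.

Let $U\in\cn$, and let $\phi:\kk^a\to\kk^b$ be a matrix. The first functor
in \eqref{eq-factor} is exact. By Lemma~\ref{lem-regular} the object
$\Ker\phi_U$ becomes a retract of $U^a$ in $\cz/\cs$, and hence in
$H^0\cc/\cn$. There $U^a$ is zero, so $\Ker\phi_U$ is zero too. Since $\cn$
is thick, $\Ker\phi_U\in\cn$.

Now apply Proposition~\ref{pro-fractions} with $\cf=\cc$. Condition (F1) is
trivial, (F2) follows from Proposition~\ref{pro-key} and
Section~\ref{sec-cones}, and (F3) has just been verified. This gives the
isomorphism.

We have seen that $\cn$ is closed under $U\mapsto\Ker x_U$. Let $\cn'$ be
another thick subcategory with this property which contains $\cb$. Let
$x^2M=0$ and $K=\Ker x_M$. The totalization $U$ of $0\to K\to M\to xM\to0$
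lies in $\cn'$. Since all functors $\cc(W,-)$ preserve kernels and cones,
$\Ker x_U$ is the iterated cone of $K\xrightarrow{1}K\xrightarrow{0}xM$,
which is $xM\oplus(\Cone1_K)[1]$. Hence $xM\in\cn'$, and $\cn\subset\cn'$.
\end{proof}

Since $\cc$ has shifts, the theorem determines the cohomology of
$\Dr(\cc|\cb)$ in all degrees. Its hypothesis on $\cb$ is satisfied by the
acyclic complexes or differential graded modules, by the absolutely
acyclic, coacyclic and contraacyclic objects of \cite{Pos}, and by any
larger class.

\begin{corollary}\label{cor-nogo}
In the situation of Theorem~\ref{thm-main}, let $F:\cc\to\ce$ be a unital
$A_\infty$-functor to a unital $A_\infty$-category. If $F$ takes the
objects of $\cb$ to contractible objects, then it takes all objects of
$\cn$ to contractible objects.
\end{corollary}

\begin{proof}
By (A2) we have $F=\ju\,G$. For $X\in\cn$ the unit of $X$ is a boundary in
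$\Dr(\cc|\cb)$. So its image under the chain map $G_1$ is a boundary. Since
$F$ is unital, this image is cohomologous to the unit of $XF$.
\end{proof}

Let now $\kk$ be Noetherian. An object $E$ of an Abelian category is
\emph{$\kk$-flat} if $N\mapsto E\tens N$ is exact on finitely generated
modules. The primes $\fp$ such that $\kk_\fp$ is a field are minimal, so
they form a finite set $\Pi$. Let $\Sigma$ be the complement of their
union. By prime avoidance,
\[
\Sigma^{-1}\kk=\prod_{\fp\in\Pi}\kk_\fp .
\]
This is the field of fractions if $\kk$ is a domain, and the zero ring if
$\Pi$ is empty. For a $\kk$-linear category $\ct$ we denote by
$\ct\tens\Sigma^{-1}\kk$ the category with the same objects and localized
modules of morphisms.

\begin{corollary}\label{cor-noeth}
In the situation of Theorem~\ref{thm-main}, assume that $\kk$ is Noetherian
and that every object of $Z^0\cc$ is a quotient of a $\kk$-flat object.
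Then
\[
H^0\Dr(\cc|\cb)\cong\bigl(H^0\cc/\langle\cb\rangle\bigr)\tens\Sigma^{-1}\kk .
\]
\end{corollary}

\begin{proof}
We first show that $\cs=\cs(Z^0\cc)$ consists of the objects annihilated by
some $t\in\Sigma$. Since $\Sigma^{-1}\kk$ is a product of fields, for each
$x\in\kk$ there are $t\in\Sigma$ and $y\in\kk$ with $tx=x^2y$. This $t$
annihilates $xM$ whenever $x^2M=0$. So every object of $\cs$ is annihilated
by an element of $\Sigma$.

Conversely, let $tX=0$ with $t\in\Sigma$. The ideal $t\kk$ contains a
finite product of prime ideals which contain $t$, and none of them belongs
to $\Pi$. Filtering $X$, we may assume that $\fq X=0$ for a prime
$\fq\notin\Pi$. Since $\fq\kk_\fq\ne0$, there is $x\in\fq$ with
$\Ann x\subset\fq$. Let $E\to X$ be an epimorphism with $\kk$-flat $E$.
Tensoring the monomorphism $x:\kk/\Ann x\to\kk$ with $E$, we get
$xE\cong E/(\Ann x)E$. Hence
\[
E/(\Ann x+x\kk)E\cong xE/x^2E
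\]
is elementary, and so is its quotient $X$.

Put $\ct=H^0\cc/\langle\cb\rangle$. For $t\in\Sigma$ the kernel and the
cokernel of $t_X$ lie in $\cs$, so $t_X$ is invertible in $H^0\cc/\cn$ by
\eqref{eq-factor}. We get a functor
$\ct\tens\Sigma^{-1}\kk\to H^0\cc/\cn$, the identity on objects. The
objects $V$ such that $t_V=0$ in $\ct$ for some $t\in\Sigma$ form a thick
subcategory. It contains $\cb$ and $\cs$, hence it contains $\cn$.

The rest is the usual argument of central localization, cf.\
\cite[Section~3]{Ba}. A morphism of $\ct$ which vanishes in $H^0\cc/\cn$
factors through an object of $\cn$, so it is annihilated by some
$t\in\Sigma$. Thus our functor is faithful. Let $u:X'\to X$ be a morphism
of $\ct$ with cone $V\in\cn$, and let $t_V=0$. Then $t_X=vu$ for some
$v:X\to X'$ in $\ct$, so $u^{-1}=t^{-1}v$. Thus the functor is full.
\end{proof}

\section{Derived categories}
Let $\ca$ be an Abelian category, and let $\cc=\Com^*(\ca)$ be the
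differential graded category of unbounded, bounded below, bounded above or
bounded complexes, $*\in\{\varnothing,+,-,b\}$. Let $\cb$ be the
subcategory of acyclic complexes, so that $\Dr^*(\ca)=H^0\cc/\cb$. We do
not assume that any resolutions exist.

\begin{theorem}\label{thm-derived}
The natural functor $\Dr^*(\ca)\to H^0\Dr(\cc|\cb)$ is the Verdier quotient
by the thick subcategory generated by the complexes $xM$, where $x\in\kk$,
$M\in\Ob\cc$ and $x^2M=0$. The following conditions are equivalent:
\begin{enumerate}
\item[(D1)] $\ca$ is regular;
\item[(D2)] this functor is an equivalence;
\item[(D3)] there is some $\kk$-linear equivalence between $\Dr^*(\ca)$ and
$H^0\Dr(\cc|\cb)$;
\item[(D4)] there is a unital $A_\infty$-functor from $\cc$ to a unital
$A_\infty$-category, under which precisely the acyclic complexes become
contractible.
\end{enumerate}
\end{theorem}

\begin{proof}
Totalizations are acyclic, so the first assertion is a case of
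Theorem~\ref{thm-main}. If $\ca$ is regular, then all elementary complexes
are zero, and (D2) follows. Clearly, (D2) implies (D3), and it implies (D4)
with the functor $\ju$. If (D3) holds, then $\Dr^*(\ca)$ is regular by
Theorem~\ref{thm-main}, and so is its full subcategory $\ca$. If (D4)
holds, then by Corollary~\ref{cor-nogo} every elementary object of $\ca$,
placed in degree 0, is acyclic. So it is zero, and $\ca$ satisfies (R2).
\end{proof}

For bounded complexes the quotient is again a derived category, namely that
of the universal regular quotient of $\ca$.

\begin{corollary}\label{cor-bounded}
For $\cc=\Com^b(\ca)$ the category $H^0\Dr(\cc|\cb)$ is equivalent to
$\Dr^b(\ca/\cs(\ca))$.
\end{corollary}

\begin{proof}
The terms of an elementary complex are elementary, so its cohomology lies
in $\cs(\ca)$. Conversely, a bounded complex with cohomology in $\cs(\ca)$
is an iterated extension in $\Dr^b(\ca)$ of shifts of elementary objects.
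Thus $\cn$ consists of the complexes with cohomology in $\cs(\ca)$. For any
Serre subcategory $\cs$ the quotient of $\Dr^b(\ca)$ by the complexes with
cohomology in $\cs$ is equivalent to $\Dr^b(\ca/\cs)$
\cite[Theorem~3.2]{Mi}.
\end{proof}

We shall use the following remark. If $G^n\to X^n$ are epimorphisms onto
the terms of a complex $X$, then $X$ is a quotient of the contractible
complex with terms $G^n\oplus G^{n-1}$. Taking $G^n=0$ whenever $X^n=0$
preserves the boundedness conditions.

\begin{corollary}\label{cor-sheaves}
Let $\ca$ be the category of modules over a sheaf $\co$ of $\kk$-algebras
on a topological space, for instance over a single $\kk$-algebra. For
$x\in\kk$ consider the two-sided ideal $\fa_x=x\co+\Ker x_\co$. Then
$H^0\Dr(\cc|\cb)$ is the quotient of $\Dr^*(\ca)$ by the thick subcategory
generated by the complexes of $\co/\fa_x$-modules, $x\in\kk$. The category
$\ca$ is regular if and only if $x\co=x^2\co$ for all $x\in\kk$.
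\end{corollary}

\begin{proof}
If $x^2M=0$, then $\fa_x$ annihilates $xM$. Conversely, let $\fa_xX=0$. By
the remark, $X$ is a quotient of a complex $E$ whose terms are direct sums
of extensions by zero of restrictions of $\co$ to open sets. These terms
have free stalks, so $E/\fa_xE\cong xE/x^2E$. This complex is elementary,
hence so is its quotient $X$. The last claim follows, since
$\co/\fa_x\cong x\co/x^2\co$.
\end{proof}

\begin{example}
By the same remark, Corollary~\ref{cor-noeth} applies whenever $\kk$ is
Noetherian and every object of $\ca$ is a quotient of a $\kk$-flat one. For
$\kk=\ZZ$ and the category of Abelian groups, or of sheaves of Abelian
groups, we get
\[
H^0\Dr(\cc|\cb)\cong\Dr^*(\ca)\tens\QQ .
\]
Every finite group is a zero object here, while $\QQ/\ZZ$ is not. Neither
is the complex $\bigoplus_{n\ge1}(\ZZ/n)[n]$, although its cohomology lies
in $\cs(\ca)$. So for unbounded complexes $\cn$ cannot be described one
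cohomology object at a time.

Let $\kk$ be a local Artinian ring which is not a field, such as $\ZZ/4$,
and let $\ca=\kk\modul$. Then $\Pi$ is empty, and every object of
$\Dr(\cc|\cb)$ is contractible.
\end{example}

For ringed spaces the derived category can be recovered by restricting the
class of objects, with no change to the complexes of morphisms.

\begin{proposition}\label{pro-kflat}
Let $\co$ be any sheaf of commutative $\kk$-algebras on a topological
space, and let $\ca$ be the category of $\co$-modules. Let
$\cf\subset\Com(\ca)$ consist of the complexes which are K-flat over $\co$.
Then $H^0\Dr(\cf|\cf\cap\cb)$ is equivalent to $\Dr(\ca)$.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{pro-fractions} to the pair
$\cf\cap\cb\subset\cf$, taking for $\cn$ all acyclic complexes. Condition
(F1) is the existence of K-flat resolutions \cite[Section~5]{Sp}, and (F2)
is trivial. Let $U$ be acyclic and K-flat, let $\phi:\kk^a\to\kk^b$ be a
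matrix, and let $E\to\Coker\phi_\co$ be a K-flat resolution. The complex
$\Coker\phi_U=U\tens_\co\Coker\phi_\co$ is quasi-isomorphic to
$U\tens_\co E$, which is acyclic. Since $U^a$ and $U^b$ are acyclic too, so
is $\Ker\phi_U$. This is (F3).
\end{proof}

This proposition is not a case of \cite[Theorem~3.4]{Dr}. Take $\kk=\ZZ$,
the ring $R=(\ZZ/4)[t]$, and an exact sequence
$U=(0\to P_1\to P_0\to R[t^{-1}]\to0)$ with free $P_0$, $P_1$. Then $U$ is
acyclic and K-flat, but not contractible. The complex $\cf(U,U)$ is
annihilated by 4 and is not acyclic. Tensoring with the acyclic complex
$0\to\ZZ\to\QQ\to\QQ/\ZZ\to0$ leaves it unchanged, so it is not K-flat over
$\ZZ$.

\section{The K-injective resolution $A_\infty$-functor}
We keep the notation of the previous section. A complex $J\in\Ob\cc$ is
K-injective if $\cc(U,J)$ is acyclic for all $U\in\Ob\cb$. Let
$e:\ci\to\cc$ be the embedding of the full subcategory of such complexes.
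An acyclic K-injective complex is contractible.

\begin{proposition}\label{pro-res}
Assume that for each $X\in\Ob\cc$ a quasi-isomorphism $r_X:X\to Xi$ with
$Xi\in\Ob\ci$ is chosen. The following conditions are equivalent:
\begin{enumerate}
\item[(K1)] the map $X\mapsto Xi$ extends to an $A_\infty$-functor
$i:\cc\to\ci$, and $(r_X)$ extends to a natural $A_\infty$-transformation
$r:\id\to ie$;
\item[(K2)] the complex of $\kk$-modules $\cc(U,J)$ is contractible for all
$U\in\Ob\cb$ and $J\in\Ob\ci$.
\end{enumerate}
If they hold, then $i$ can be chosen unital, $\ca$ is regular, and
$e\ju:\ci\to\Dr(\cc|\cb)$ is an $A_\infty$-equivalence.
\end{proposition}

\begin{proof}
(K1)$\implies$(K2): In the notation of \cite{LO}, where $s$ is the
suspension and $b_n$ are the $A_\infty$-operations, the first component of
the equation $rb+br=0$ reads
\[
r_1b_1+b_1r_1+(1\tens r_0)b_2+(r_0\tens i_1)b_2=0:
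s\cc(U,J)\to s\cc(U,Ji).
\]
Up to sign, the third term is composition with $r_J$. It is a homotopy
equivalence, because $\Cone r_J$ is acyclic and K-injective. The fourth
term factors through the complex $s\cc(Ui,Ji)$. This complex is
contractible, because $Ui$ is acyclic and K-injective. So a homotopy
equivalence with source $s\cc(U,J)$ is null-homotopic, and (K2) follows.

(K2)$\implies$(K1): The cone of the chain map $\cc(r_X,Yi)$ is a shift of
$\cc(\Cone r_X,Yi)$, which is contractible. So $\cc(r_X,Yi)$ is a homotopy
equivalence, and it remains one after applying $\Hom_\kk(N,-)$. Now (A1)
provides $r$ and a unital $i$.

Such an $i$ satisfies (D4), so $\ca$ is regular. Let $J\in\Ob\ci$. By
\eqref{eq-gr} and (K2) the complex $(\Phi_n/\Phi_{n-1})(X,J)$ is
contractible for $n\ge2$. A short exact sequence of complexes which is
split in each degree and has contractible quotient is split. Hence
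\[
\Dr(\cc|\cb)(X,J)\cong\cc(X,J)\oplus
\bigoplus_{n\ge2}(\Phi_n/\Phi_{n-1})(X,J)
\]
as complexes, and $e\ju$ is a homotopy equivalence on complexes of
morphisms. It is essentially surjective on $H^0$, since each $r_X$ is
invertible in $H^0\Dr(\cc|\cb)$. It remains to apply (A3).
\end{proof}

In particular, (K1) does not depend on the choice of resolutions.

\begin{theorem}\label{thm-groth}
Let $\ca$ be a Grothendieck category, linear over a commutative ring $\kk$,
and let $\cc=\Com(\ca)$. The following conditions are equivalent:
\begin{enumerate}
\item[(G1)] $\ca$ is regular;
\item[(G2)] there are a differential graded functor $i:\cc\to\ci$ and a
differential graded natural transformation $\id\to ie$ consisting of
quasi-isomorphisms;
\item[(G3)] condition (K1) holds;
\item[(G4)] there is a unital $A_\infty$-functor $i:\cc\to\ci$ such that
$Xi\cong X$ in $\Dr(\ca)$ for each $X$;
\item[(G5)] $e\ju:\ci\to\Dr(\cc|\cb)$ is an $A_\infty$-equivalence.
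\end{enumerate}
\end{theorem}

\begin{proof}
Complexes in $\ca$ carry a cofibrantly generated model structure whose
cofibrations are the monomorphisms and whose weak equivalences are the
quasi-isomorphisms \cite[Proposition~3.13]{Be}, \cite[Theorem~2.2]{Ho}. A
fibrant complex $J$ is K-injective, since for acyclic $U$ every chain map
$U\to J$ extends to $\Cone1_U$. So K-injective resolutions exist, and
$H^0\ci$ is equivalent to $\Dr(\ca)$.

Clearly, (G2) implies (G3). By Proposition~\ref{pro-res}, (G3) implies (G4)
and (G5). Condition (G4) implies (D4), and (G5) implies (D3), so each of
them implies (G1).

(G1)$\implies$(G2): We use the enriched small object argument
\cite[Chapter~13]{Ri}, as Schn\"urer \cite{Sch} does over a field. Since
$\ca$ is cocomplete, $M\tens N$ is defined for all $M\in\Ob\ca$ and all
$\kk$-modules $N$, and it commutes with colimits in $N$. If $N$ is finitely
presented, then by Lemma~\ref{lem-regular} the functor $M\mapsto M\tens N$
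is a direct summand of $M\mapsto M^b$, so it is exact. Filtered colimits in
$\ca$ are exact, so this functor is exact for every $N$.

For $S\in\Ob\cc$ and a complex of $\kk$-modules $N$ let $S\tens N$ be the
total complex formed with direct sums. It is exact in $S$. If $S$ is
acyclic, then so is $S\tens N$. Indeed, this holds when $N$ is a module,
hence when $N$ is bounded, and every $N$ is an increasing union of bounded
subcomplexes.

Let $(S_\alpha\to T_\alpha)$ be a set of generating trivial cofibrations.
Define $XG$ as the pushout of the diagram
\[
X\xleftarrow{\ \mathrm{ev}\ }\bigoplus_\alpha S_\alpha\tens\cc(S_\alpha,X)
\longrightarrow\bigoplus_\alpha T_\alpha\tens\cc(S_\alpha,X).
\]
This is a diagram of differential graded functors of $X$ and closed natural
transformations of degree 0. Colimits of complexes are computed degreewise,
so $G$ is a differential graded functor, equipped with a transformation
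$\id\to G$. By the previous paragraph the right arrow is a monomorphism
with acyclic cokernel. Hence so is $X\to XG$.

Put $G_0=\id$ and $G_{\beta+1}=G_\beta G$, and take colimits at limit
ordinals. Each $G_\beta$ is a differential graded functor, and
$X\to XG_\beta$ is a quasi-isomorphism. The category $Z^0\cc$ is locally
presentable, so there is a regular cardinal $\lambda$ such that all
$S_\alpha$ are $\lambda$-presentable. A chain map $S_\alpha\to XG_\lambda$
factors through some $XG_\beta$ with $\beta<\lambda$. It gives a cycle in
$\cc^0(S_\alpha,XG_\beta)$, and therefore extends to a chain map
$T_\alpha\to XG_{\beta+1}$. Thus $XG_\lambda$ is fibrant, and $i=G_\lambda$
satisfies (G2).
\end{proof}

For $\ca=R\modul$, where $R$ is a $\kk$-algebra, the conditions of the
theorem say that $xR=x^2R$ for all $x\in\kk$
(Corollary~\ref{cor-sheaves}). K-projective resolutions of complexes of
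$R$-modules are K-injective resolutions for the opposite category. They
require more.

\begin{proposition}\label{pro-kproj}
Let $R$ be a $\kk$-algebra, $\ca=(R\modul)^{\mathrm{op}}$ and
$\cc=\Com(\ca)$. Then (K1) holds if and only if the image of $\kk$ in $R$
lies in a central subring which is a finite product of fields.
\end{proposition}

\begin{proof}
Here (K2) says that $\Hom_R(P,U)$ is contractible over $\kk$ for all
K-projective $P$ and acyclic $U$. If a subring as in the statement exists,
then $\Hom_R(P,U)$ is an acyclic complex over this semisimple ring, and so
it is contractible.

Conversely, assume (K2). Taking $P=R$, we see that every short exact
sequence of $R$-modules splits over $\kk$. By Proposition~\ref{pro-res} the
category $\ca$ is regular, hence so is $R\modul$. Let $\kk'$ be the von
Neumann regular subring of the centre of $R$ constructed in
Lemma~\ref{lem-regular}. A $\kk$-linear map between $R$-modules respects
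the decompositions $M=\Ker x_M\oplus xM$. So it commutes with all $x'$ and
is $\kk'$-linear.

If $\kk'$ is not a finite product of fields, it contains an infinite
sequence of non-zero orthogonal idempotents $e_1,e_2,\dots$. Let
$\rho:R\to\bigoplus_ne_nR$ be a $\kk$-linear retraction. The element
$\rho(1)$ lies in a finite partial sum. Hence $e_n=\rho(e_n)=e_n\rho(1)=0$
for large $n$, a contradiction.
\end{proof}

\begin{example}
Let $\kk=R$ be an infinite product of fields, and let
$\ca=(R\modul)^{\mathrm{op}}$. This category is regular, has exact direct
sums, and all its complexes have K-injective resolutions. By
Theorem~\ref{thm-derived} the category $H^0\Dr(\cc|\cb)$ is its derived
category. By Proposition~\ref{pro-kproj} condition (K1) fails. Thus
Theorem~\ref{thm-groth} does not extend to all Abelian categories with
K-injective resolutions, and the two conclusions of \cite[Section~9.2]{LO}
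have different ranges of validity.
\end{example}

\end{document}
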